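\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem,hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\boxL}{\mathbb{B}_L^d}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\capa}{cap}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\title{Two-point functions of random walks of arbitrary random length on high-dimensional boxes}
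\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider simple random walk of random length $\sN$ on a box of side $L$ in $\ZZ^d$, $d\ge3$, with periodic, reflecting or holding boundary conditions. When $\sN$ is independent of the steps, we determine the difference between the finite-box and infinite-lattice two-point functions up to an optimal error $O(L^{-d})$, uniformly in the site and in the law of $\sN$. We also give necessary and sufficient conditions for the two functions to be asymptotic, and for their difference to be a plateau. We then remove the assumption of independence. However $\sN$ depends on the path, the plateau is present outside a proportion $O((L^2/\EE\sN)^{d/(d-2)})$ of the sites. On the torus we find the exact asymptotics of the largest possible number of exceptional sites, both for stopping times and for unrestricted lengths. These results sharpen and extend those of Deng, Garoni, Grimm and Zhou.
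\end{abstract}

\section{Introduction}
On a torus above the upper critical dimension, the near-critical two-point function of a lattice model follows its infinite-volume decay only out to a certain distance, and is roughly constant beyond it. Following a lower bound for the Ising model in~\cite{Pap}, estimates for this \emph{plateau} have been proved for weakly and strictly self-avoiding walk~\cite{Slade,Liu}, percolation~\cite{HMS}, the Ising model~\cite{LPaS} and the weakly coupled $|\varphi|^4$ model~\cite{Park}; see~\cite{LPS} for a unified account. The simplest model with a plateau is the random-length random walk (RLRW), put forward in~\cite{ZGFDG} as a description of high-dimensional finite-size scaling. It is a simple random walk run for a random number $\sN$ of steps, and its two-point function is the mean number of visits to a site.

The RLRW two-point function $g$ on $\ZZ^d$ was studied in~\cite{DGGZ22}, and for geometric $\sN$ in~\cite{MS,LS}. For geometric $\sN$, bounds on the torus plateau were proved in~\cite[Theorem 1.4]{Slade}. The strongest results that we know of for the two-point function $g_\ast$ on a box of side $L$ are due to Deng, Garoni, Grimm and Zhou~\cite{DGGZ}, who take $\sN$ independent of the steps and prove two statements. The first~\cite[Proposition 3.2]{DGGZ} assumes that $\sN/a_L$ has a bounded exponential moment and a nonzero limit in law, where $a_L\to\infty$ and $a_L=O(L^\lambda)$ with $\lambda<2$. It concludes that $g_\ast\sim g$ on the spatial scale $\sqrt{a_L}$. The second~\cite[Proposition 3.3]{DGGZ} asserts that $g_\ast-g$ is of order $\EE\sN/L^d$ if $\EE\sN=\Omega(L^2)$, and is asymptotic to $\EE\sN/L^d$ if $\EE\sN=\omega(L^2)$.

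These statements leave open the form of the crossover at lengths of order $L^2$, the size of the errors, and the extent to which the hypotheses are needed. Our first aim is to settle these questions. We give a formula for $g_\ast-g$ with optimal error, valid for every law of $\sN$ and at every site, and we replace each of the above hypotheses by a necessary and sufficient condition. For instance, the plateau asymptotics hold throughout the box if and only if $\EE(\sN\wedge L^2)=o(\EE\sN)$.

Our second aim is to remove independence. In the interacting models that motivate the RLRW, the length of the walk is not chosen separately from its path, and path-dependent lengths on the torus also appear in~\cite{JS}. We show that the condition $\EE\sN=\omega(L^2)$ alone produces the plateau at all but a vanishing proportion of the sites, even if $\sN$ depends on the entire future of the walk. Exceptional sites can now occur, and on the torus we determine their maximal number, including the constant.

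For stopping times, the upper bound on this number rests on the classical occupation measure identity; see~\cite{Pitman}. For general lengths that identity fails, and we replace it by an inequality between the square roots of two mean occupation times, valid for any finite Markov chain (Lemma~\ref{lem:sqrt}). Inequalities at arbitrary random times have a long history, see e.g.~\cite{BJY}, and our proof follows the familiar strategy of finding a supermartingale that involves the running maximum, as in~\cite{DS}. The matching lower bounds combine convex duality with Kingman's second moment identity~\cite{Kingman}, the Cram\'er--Lundberg martingale~\cite{Asmussen} and a change of measure of Donsker--Varadhan type~\cite{DV}. The conjectures of~\cite{DGGZ} on the self-avoiding walk and the Ising model are not addressed here.

\subsection{Outline}
Section~\ref{sec:models} defines the models and states the main results, Propositions~\ref{prop:plateau}--\ref{prop:sharp}. These are proved, in order, in Sections~\ref{sec:plateau}--\ref{sec:sharp}. Section~\ref{sec:images} proves Lemma~\ref{lem:images}, which relates the box to the infinite lattice.

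\subsection{Notation}
Throughout, $d\ge3$ and $\boxL:=[-L/2,L/2)^d\cap\ZZ^d=\{L_-,\dots,L_+\}^d$. The \emph{faces} of $\boxL$ consist of the sites having a coordinate equal to $L_-$ or $L_+$. We write $|x|$ and $|x|_1$ for the Euclidean and $\ell^1$ norms, $\jap{x}:=|x|\vee1$, and $e^1,\dots,e^d$ for the standard basis. We set $\NN:=\{0,1,\dots\}$. For functions on a finite set, $(f,f'):=\sum_xf(x)f'(x)$ and $\osc f:=\max f-\min f$.

As in~\cite{DGGZ}, $f\ll f'$, $f'\gg f$ and $f'=\Omega(f)$ all mean $f=O(f')$, while $f\asymp f'$ means $f\ll f'\ll f$, and $f=\omega(f')$ means $f'=o(f)$. Estimates hold for all $L\ge L_0$. Unless a subscript indicates otherwise, $L_0$ and the implied constants depend only on $d$, and in particular not on the walk length. The one exception is that, in statements about given sequences indexed by $L$, they may depend on those sequences.

\section{Random walk models}\label{sec:models}
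\subsection{Definitions and boundary conditions}
Let $C_1,C_2,\dots$ be independent and uniform on $\{\pm e^1,\dots,\pm e^d\}$. Put $S_n:=C_1+\dots+C_n$, $p_n(x):=\PP(S_n=x)$ and $G:=\sum_{n\ge0}p_n$. With $b_d$ the volume of the unit ball of $\RR^d$, we have~\cite[Theorem 4.3.1]{LL}
\begin{equation}\label{eq:G}
G(x)\sim a_d|x|^{2-d}\quad\text{as }|x|\to\infty,\qquad a_d:=\frac{2}{(d-2)b_d}.
\end{equation}
The walk $(X_t)_{t\in\NN}$ on $\boxL$ starts at $0$, and moves to $X_t=X_{t-1}+C_t$ whenever this site lies in $\boxL$. Otherwise $X_t$ equals $X_{t-1}+(1-L)C_t$, $X_{t-1}-C_t$ or $X_{t-1}$, according as the boundary condition $\ast$ is periodic ($\rP$), reflecting ($\rR$) or holding ($\rH$). We denote the transition matrix by $P_\ast$. By detailed balance, the stationary law is
\[
\pi_\rP(x)=\pi_\rH(x)=L^{-d},\qquad \pi_\rR(x)=2^{-\beta(x)}(L-1)^{-d},
\]
where $\beta(x)$ counts the coordinates of $x$ lying in $\{L_-,L_+\}$.

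A \emph{length} is any $\NN$-valued random variable $\sN$ of finite mean, defined on the same probability space as the steps. Additional randomness is allowed. We call $\sN$ \emph{independent} if it is independent of $(C_t)$. We call it a \emph{stopping time} if it is one for some filtration $(\mathcal F_t)$ in which $C_t$ is $\mathcal F_t$-measurable and independent of $\mathcal F_{t-1}$. The two-point functions are
\[
g(x):=\EE\sum_{t=0}^{\sN}\ind(S_t=x),\qquad g_\ast(x):=\EE\sum_{t=0}^{\sN}\ind(X_t=x),
\]
and the susceptibility is $\chi:=\sum_xg_\ast(x)=\EE\sN+1$. When $\sN=n$ is deterministic we write $g_n$ and $g_{\ast,n}$.

Let $\Gamma$ be the group of isometries of $\ZZ$ generated by $j\mapsto j+L$ if $\ast=\rP$, by the two maps $j\mapsto2L_\pm-j$ if $\ast=\rR$, and by the two maps $j\mapsto2L_\pm\pm1-j$ if $\ast=\rH$. Set $l:=L$, $2L-2$ and $2L$ respectively. For $x\in\boxL$, let $[x]:=\prod_i\Gamma x_i$ and $[x]':=[x]\setminus\{x\}$. The next lemma is the method of images. It is a form of~\cite[Lemma 3.1]{DGGZ} that does not require $L$ to be odd.

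\begin{lemma}\label{lem:images}
Let $x,x'\in\boxL$. The set $[x]$ is a union of $l^d\pi_\ast(x)\le2^d$ cosets of $l\ZZ^d$, and
\[
P_\ast^n(x',x)=\sum_{y\in[x]}p_n(y-x'),\qquad n\in\NN.
\]
If $y\in[x]$ and $y_i\ne x_i$, then $|y_i|\ge L/2\ge|x_i|$.
\end{lemma}

\subsection{Main results for independent lengths}
For $t>0$ define
\[
\varphi_t(y):=\Big(\frac{d}{2\pi t}\Big)^{d/2}\e^{-d|y|^2/2t},\qquad \Theta_t(x):=\sum_{y\in[x]'}\varphi_t(y).
\]

\begin{proposition}\label{prop:plateau}
Let $\ast$ be $\rP$, $\rR$ or $\rH$. For every independent length $\sN$ and every $x\in\boxL$,
\begin{equation}\label{eq:main}
g_\ast(x)-g(x)=\int_0^\infty\Theta_t(x)\,\PP(\sN>t)\,\diff t+O\Big(\frac{\EE(\sN\wedge L^2)}{L^{d+2}}\Big).
\end{equation}
Moreover,
\begin{equation}\label{eq:maxerr}
\max_{x\in\boxL}\big|g_\ast(x)-g(x)-\pi_\ast(x)\,\EE\sN\big|\asymp\frac{\EE(\sN\wedge L^2)}{L^d}.
\end{equation}
For any sequence of independent lengths $\sN_L$ with positive means, the following hold as $L\to\infty$.
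\begin{enumerate}[label=(\roman*)]
\item For any given sequence $x_L\in\boxL$, we have $g_\ast(x_L)-g(x_L)\asymp\EE\sN_L/L^d$ if and only if $\EE(\sN_L-\varepsilon L^2)_+\gg\EE\sN_L$ for some fixed $\varepsilon>0$.
\item We have $g_\ast(x)-g(x)\sim\pi_\ast(x)\EE\sN_L$ uniformly in $x\in\boxL$ if and only if $\EE(\sN_L\wedge L^2)=o(\EE\sN_L)$.
\end{enumerate}
\end{proposition}

The conditions in (i) and (ii) follow from $\EE\sN_L=\Omega(L^2)$ and $\EE\sN_L=\omega(L^2)$ respectively, but are strictly weaker. Both hold for the length of mean $1$ that equals $L^3$ with probability $L^{-3}$ and vanishes otherwise. Part (ii) also corrects~\cite[Proposition 3.3(ii)]{DGGZ} on the faces of a reflecting box, where the plateau is lower by the factor $2^{-\beta(x)}$.

The error in~\eqref{eq:main} is always $O(L^{-d})$, and this is optimal. Indeed, on an even torus the left side does not change when a deterministic length $n\ge L^2$ of the same parity as $|x|_1$ is increased by one, whereas the integral grows by order $L^{-d}$.

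Formula~\eqref{eq:main} also identifies the crossover. Suppose that $\ast=\rP$, that $x_L/L\to u$, and that $\sN_L/L^2$ converges in law to a random variable $T\in[0,\infty]$. Dominated convergence, justified by Lemma~\ref{lem:theta}, gives
\[
L^{d-2}\Big(g_\rP(x_L)-g(x_L)-\frac{\EE\sN_L}{L^d}\Big)\longrightarrow\int_0^\infty\Big(\sum_{z\in\ZZ^d\setminus0}\varphi_s(u+z)-1\Big)\PP(T>s)\,\diff s .
\]
The case $T=\infty$ gives the first correction to the plateau.

For short walks $g(x)$ can be much smaller than $L^{-d}$, so we also need relative estimates. Let
\[
\delta(x):=\min_{y\in[x]'}\big(|y|_1-|x|_1\big).
\]
If $x$ is at distance $\rho\ge1$ from the faces then $2\rho\le\delta(x)\le2\rho+2$. In particular, $\delta(x)\le1$ is possible only on the faces.

\begin{proposition}\label{prop:ratio}
Let $\ast$ be $\rP$, $\rR$ or $\rH$. For every independent length $\sN$ and every $x\in\boxL$,
\begin{align}
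g_\ast(x)&=g(x)\big[1+O\big((\jap x/L)^{d-2}\big)\big]+\pi_\ast(x)\,\EE(\sN-L^2)_+,\label{eq:ratio}\\
g_\ast(x)&\asymp g(x)+L^{-d}\,\EE(\sN-L^2)_+.\label{eq:twosided}
\end{align}
Now let $\sN_L$ be independent lengths, and let $x_L\in\boxL$ satisfy $g(x_L)>0$. If $\delta(x_L)\ge2$ for all $L$, then $g_\ast(x_L)\sim g(x_L)$ if and only if both of the following hold:
\begin{enumerate}[label=(\alph*)]
\item $\EE(\sN_L-L^2)_+=o(L^dg(x_L))$;
\item for every $\varepsilon>0$, $\displaystyle\sum_{n\ge|x_L|_1+\varepsilon L\delta(x_L)}p_n(x_L)\PP(\sN_L\ge n)=o(g(x_L))$.
\end{enumerate}
If $\delta(x_L)=1$ for all $L$, the same is true with the further condition
\begin{enumerate}[label=(\alph*),start=3]
\item $\sum_{n\ge0}p_n(x_L)\PP(\sN_L>n)=o(g(x_L))$.
\end{enumerate}
If $\delta(x_L)=0$ then $g_\ast(x_L)\ge2g(x_L)$.
\end{proposition}

The choice $\sN=L^2$ shows that the error in~\eqref{eq:ratio} has the optimal order at every site. When $|x_L|=o(L)$, formula~\eqref{eq:ratio} shows that (a) alone is necessary and sufficient.

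To compare with~\cite[Proposition 3.2]{DGGZ}, suppose that $a_L\to\infty$, $a_L=o(L^2)$, $\PP(\sN_L\ge a_L)\gg1$ and $|x_L|\ll\sqrt{a_L}$. Then $g(x_L)\asymp\jap{x_L}^{2-d}$, by~\eqref{eq:G} and~\eqref{eq:glower} below, so $g_\ast(x_L)\sim g(x_L)$ whenever $\EE\sN_L=O(L^2)$. No exponential moment, limit law or power saving is needed.

\subsection{Main results for arbitrary lengths}
We now make no assumption on the joint law of $\sN$ and the steps.

\begin{proposition}\label{prop:any}
Let $\ast$ be $\rP$, $\rR$ or $\rH$. For every length $\sN$ and every $s>0$,
\[
\#\Big\{x\in\boxL:\ \Big|\sqrt{g_\ast(x)}-\sqrt{\pi_\ast(x)\chi}\Big|\ge s\Big\}\ll s^{-2d/(d-2)}.
\]
Consequently, for every $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:proportion}
\frac1{L^d}\,\#\Big\{x\in\boxL:\ \Big|\frac{g_\ast(x)-g(x)}{\pi_\ast(x)\chi}-1\Big|>\varepsilon\Big\}\ll\Big(\frac{L^2}{\varepsilon^2\chi}\Big)^{d/(d-2)}.
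\end{equation}
\end{proposition}

Thus $g_\ast-g\sim\pi_\ast\EE\sN_L$ outside a vanishing proportion of the sites if $\EE\sN_L=\omega(L^2)$, and at every site if $\EE\sN_L=\omega(L^d)$.

Our last result shows that Proposition~\ref{prop:any} is optimal, and finds the constants on the torus. For $\alpha>0$, $\alpha\neq1$, call a site $x$ \emph{$\alpha$-exceptional} if $g_\rP(x)\ge\alpha\chi/L^d$ in the case $\alpha>1$, and if $g_\rP(x)\le\alpha\chi/L^d$ in the case $\alpha<1$.

\begin{proposition}\label{prop:sharp}
Let $h_L>0$, and let $\alpha_L$ be a bounded sequence in $(0,\infty)\setminus\{1\}$. Consider either
\begin{enumerate}[label=(\roman*)]
\item the class of all lengths, with $\sigma_L:=(\sqrt{\alpha_L}-1)^2h_L$; or
\item the class of stopping times, with $\sigma_L:=|\alpha_L-1|\,h_L$.
\end{enumerate}
Let $M_L$ be the largest number of $\alpha_L$-exceptional sites produced by a length in the class with $\chi=h_LL^d$. If $\sigma_L\to0$ and $L^{d-2}\sigma_L\to\infty$, then
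\[
M_L\sim b_d\,(a_d/\sigma_L)^{d/(d-2)}.
\]
\end{proposition}

The two conditions on $\sigma_L$ say exactly that the right side tends to infinity and is $o(L^d)$. For fixed $\alpha$ they cover all mean lengths that are $\omega(L^2)$ and $o(L^d)$. We have not determined the corresponding constants for reflecting or holding boundary conditions.

\section{Proof of Proposition~\ref{prop:plateau}}\label{sec:plateau}
To remove parity effects, set $\tilde p_t:=\frac12(p_{\floor t}+p_{\floor t+1})$ for real $t\ge0$. Define
\[
D_n(x):=\sum_{y\in[x]'}p_n(y),\qquad\tilde D_t(x):=\sum_{y\in[x]'}\tilde p_t(y).
\]
For independent $\sN$, Lemma~\ref{lem:images} gives
\begin{equation}\label{eq:diff}
g_\ast(x)-g(x)=\sum_{n\ge1}D_n(x)\,\PP(\sN\ge n).
\end{equation}
We will use the elementary bounds
\begin{equation}\label{eq:elem}
\sum_{z\in\ZZ^d\setminus0}\e^{-a|z|^2}\ll a^{-d/2}\quad(a>0),\qquad\sum_{y\in[x]'}|y|^{-d-2}\ll L^{-d-2},
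\end{equation}
and two lemmas, which are proved at the end of the section. The first is a form of the local central limit theorem.

\begin{lemma}\label{lem:lclt}
For $t\ge1$ and $y\in\ZZ^d$,
\[
|\tilde p_t(y)-\varphi_t(y)|\ll(t+|y|^2)^{-d/2-1},\qquad\Big|\sum_{z\in\ZZ^d}(\tilde p_t-\varphi_t)(y+lz)\Big|\ll t^{-d/2-1}.
\]
\end{lemma}

\begin{lemma}\label{lem:theta}
For $t>0$ and $x\in\boxL$,
\[
\Theta_t(x)\ll L^{-d-2}(t\wedge L^2),\qquad|\Theta_t(x)-\pi_\ast(x)|\ll(L^2+t)^{-d/2}.
\]
If $\varepsilon>0$ and $t\ge\varepsilon L^2$, then $\Theta_t(x)\gg_\varepsilon L^{-d}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:plateau}]
We first show that
\begin{equation}\label{eq:Dtheta}
|\tilde D_t(x)-\Theta_t(x)|\ll(L^2+t)^{-d/2-1},\qquad t>0.
\end{equation}
For $t<1$ we have $\tilde D_t(x)=0$, and Lemma~\ref{lem:theta} applies. For $1\le t\le L^2$, sum the first bound of Lemma~\ref{lem:lclt} over $[x]'$ and use~\eqref{eq:elem}. For $t>L^2$, apply the second bound of Lemma~\ref{lem:lclt} to each coset in $[x]$, and remove the term $y=x$ using the first.

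By~\eqref{eq:Dtheta} and Lemma~\ref{lem:theta}, for $n\ge1$,
\begin{equation}\label{eq:Dn}
D_n(x)\le2\tilde D_n(x)\ll L^{-d-2}(n\wedge L^2).
\end{equation}
Since $D_0=0$, it follows that for every $n\in\NN$
\[
g_{\ast,n}(x)-g_n(x)=\int_0^n\tilde D_t(x)\,\diff t+\tfrac12D_n(x)=\int_0^n\Theta_t(x)\,\diff t+O\big(L^{-d-2}(n\wedge L^2)\big).
\]
Averaging over the law of $\sN$ proves~\eqref{eq:main}.

As $d\ge3$, Lemma~\ref{lem:theta} gives $\int_0^n|\Theta_t(x)-\pi_\ast(x)|\diff t\ll L^{-d}(n\wedge L^2)$, and hence the upper bound in~\eqref{eq:maxerr}. For the lower bound we sum over the box:
\[
\sum_{x\in\boxL}\big(\pi_\ast(x)\EE\sN+g(x)-g_\ast(x)\big)=\sum_{n\ge1}\PP(S_n\in\boxL)\,\PP(\sN\ge n)\gg\EE(\sN\wedge L^2).
\]
The last step holds because, by Donsker's theorem, $S$ stays in $\boxL$ until time $L^2$ with probability bounded away from zero. This proves~\eqref{eq:maxerr}, and (ii) follows since $\pi_\ast\asymp L^{-d}$.

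Finally, let $\varepsilon\in(0,1)$. By Lemma~\ref{lem:theta},
\begin{equation}\label{eq:sandwich}
\EE(\sN-\varepsilon L^2)_+\ll_\varepsilon L^d\int_0^\infty\Theta_t(x)\PP(\sN>t)\,\diff t\ll\varepsilon\,\EE\sN+\EE(\sN-\varepsilon L^2)_+ .
\end{equation}
The error in~\eqref{eq:main} is $O(L^{-d-2}\EE\sN)$, so the condition in (i) is sufficient. Taking $\varepsilon$ small in the upper bound shows that it is necessary.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lclt}]
Let $\hat p(k):=d^{-1}\sum_i\cos k_i$. By Poisson summation,
\[
F_t(k):=\sum_{y\in\ZZ^d}(\tilde p_t-\varphi_t)(y)\e^{\mathrm ik\cdot y}=\hat p(k)^{\floor t}\,\frac{1+\hat p(k)}2-\sum_{z\in\ZZ^d}\e^{-t(k+2\pi z)\cdot(k+2\pi z)/2d},
\]
which is a periodic entire function. For real $k$, let $\rho(k)$ be the distance from $k$ to $\{0,(\pi,\dots,\pi)\}+2\pi\ZZ^d$. We claim that there are $c,c'>0$ such that
\begin{equation}\label{eq:complex}
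|F_t(k+we^i)|\ll t^{-1}\e^{-ct\rho(k)^2},\qquad k\in\RR^d,\ w\in\mathbb C,\ |w|\le c't^{-1/2}.
\end{equation}
Write $\xi=k+we^i$, so that $\mathrm{Re}(\xi\cdot\xi)\ge|\xi|^2-2|w|^2$. For $k$ in a small fixed neighbourhood of $0$, the first term of $F_t(\xi)$ equals
\[
\exp\big(-t\,\xi\cdot\xi/2d+O(|\xi|^2+t|\xi|^4)\big).
\]
It therefore differs from the $z=0$ Gaussian by $O((|\xi|^2+t|\xi|^4)\e^{-t|\xi|^2/4d})$, and the other Gaussians sum to $O(\e^{-ct})$. This gives~\eqref{eq:complex} near $0$. Translation by $(\pi,\dots,\pi)$ changes the sign of $\hat p$. At the translate of $\xi$, the first term is thus $O(|\xi|^2\e^{-ct|\xi|^2})$, and the Gaussians sum to $O(\e^{-ct})$. Away from these two neighbourhoods and their periodic copies, both terms are $O(\e^{-ct})$ if $c'$ is small. This proves~\eqref{eq:complex}.

Cauchy's estimates now give $|\partial_i^mF_t(k)|\ll t^{m/2-1}\e^{-ct\rho(k)^2}$ for $m\le d+2$. By Fourier inversion and integration by parts,
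\[
|y_i|^m\,|\tilde p_t(y)-\varphi_t(y)|\ll t^{(m-d-2)/2}.
\]
The cases $m=0$ and $m=d+2$ give the first assertion.

The sum in the second assertion equals $l^{-d}\sum_kF_t(k)\e^{-\mathrm ik\cdot y}$, where $k$ ranges over $(2\pi/l)\ZZ^d$ modulo $2\pi\ZZ^d$. At the one or two points with $\rho(k)=0$, the formula for $F_t$ shows that $F_t(k)=O(\e^{-ct})$. Both $k$ and $k-(\pi,\dots,\pi)$ lie in $(\pi/l)\ZZ^d$, so by~\eqref{eq:complex} and~\eqref{eq:elem} the other points contribute $O(l^{-d}t^{-1}(l^2/t)^{d/2})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:theta}]
Since $\varphi_t(y)\ll t|y|^{-d-2}$, we have $\Theta_t(x)\ll tL^{-d-2}$ by~\eqref{eq:elem}. Poisson summation and~\eqref{eq:elem} give $\sum_z\varphi_t(y+lz)=l^{-d}+O(t^{-d/2})$. Also $\varphi_t(x)\ll t^{-d/2}$, so $\Theta_t(x)=\pi_\ast(x)+O(t^{-d/2})$. These two estimates imply both upper bounds, and also the lower bound when $t\ge KL^2$ for a large $K=K(d)$. For $\varepsilon L^2\le t\le KL^2$, use $\Theta_t(x)\ge\varphi_t(x+le^1)$.
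\end{proof}

\section{Proof of Proposition~\ref{prop:ratio}}\label{sec:ratio}
A Gaussian approximation does not control relative errors for very short walks. We therefore compare $p_n$ at $x$ and at its images directly, through two lemmas proved at the end of the section. Fix $x\in\boxL$, write $\delta=\delta(x)$, and set
\[
\zeta_n:=\Big(\frac{k}{k+L/4}\Big)^{1/2},\qquad\text{where }k=(n-|x|_1)_+ .
\]
We use the conventions $0^0=1$ and $p_m=0$ for $m<0$.

\begin{lemma}\label{lem:upper}
For $n\le L^2$,
\[
D_n(x)\ll\zeta_n^{\ceil{\delta/2}}p_n(x)+\zeta_n^{\floor{\delta/2}}\sum_{j=1}^dp_{n-j}(x).
\]
\end{lemma}

\begin{lemma}\label{lem:lower}
If $\varepsilon>0$, $\delta\ge1$ and $n\ge|x|_1+\varepsilon L\delta$, then $D_n(x)+D_{n-1}(x)\gg_\varepsilon p_n(x)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:ratio}]
For every $\eta>0$,
\begin{equation}\label{eq:glower}
g_n(x)\gg_\eta\jap x^{2-d}\qquad\text{if }n\ge\max(\eta|x|^2,|x|_1).
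\end{equation}
For large $|x|$ this follows by integrating the first estimate of Lemma~\ref{lem:lclt} over $\eta|x|^2/2\le t\le\eta|x|^2$. For the finitely many other $x$, use $g_n(x)\ge(2d)^{-|x|_1}$.

To prove~\eqref{eq:ratio} it suffices, by averaging, to show that for all $n\ge1$
\begin{equation}\label{eq:det}
\big|g_{\ast,n}(x)-g_n(x)-\pi_\ast(x)(n-L^2)_+\big|\ll(\jap x/L)^{d-2}g_n(x).
\end{equation}
The left side is $O(L^{2-d})$ by~\eqref{eq:maxerr}. If $n\ge L^2$ or $n\ge|x|^2$, then~\eqref{eq:det} follows from~\eqref{eq:glower}. Otherwise, summing Lemma~\ref{lem:upper} bounds the left side by $O(\zeta_n^{\floor{\delta/2}}g_n(x))$, which suffices if $|x|\ge L/4$. If $|x|<L/4$ then $\delta\ge L/4$, and Bernoulli's inequality gives
\[
\zeta_n^{\floor{\delta/2}}\le\Big(1+\frac L{4n}\Big)^{-L/20}\le\Big(1+\frac{L^2}{80dn}\Big)^{-d}\ll(|x|/L)^{2d}.
\]
This proves~\eqref{eq:ratio}, and with it the upper bound in~\eqref{eq:twosided}. By~\eqref{eq:main} and~\eqref{eq:sandwich} we have $g_{\ast,n}(x)-g_n(x)\gg nL^{-d}$ for $n\ge L^2$. Hence
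\[
g_\ast(x)-g(x)\gg L^{-d}\,\EE(\sN-L^2)_+ .
\]
This gives the lower bound in~\eqref{eq:twosided}, and the necessity of (a).

Since $\PP(\sN\ge n)$ decreases with $n$, formula~\eqref{eq:diff} implies
\[
2\big(g_\ast(x)-g(x)\big)\ge\sum_{n\ge1}\big(D_n(x)+D_{n-1}(x)\big)\PP(\sN\ge n),
\]
so (b) is necessary by Lemma~\ref{lem:lower}. If $\delta=1$, some point of $[x]'$ is a neighbour of $x$ up to the signs of its coordinates. Then $D_{n+1}(x)\ge p_n(x)/2d$, so (c) is necessary. If $\delta=0$, some point of $[x]'$ equals $x$ up to signs, so $g_\ast(x)\ge2g(x)$.

It remains to prove sufficiency. By~\eqref{eq:Dn}, the terms of~\eqref{eq:diff} with $n>L^2$ sum to $O(L^{-d}\EE(\sN-L^2)_+)$, which is $o(g(x))$ under (a). Put $J:=\max(1,\floor{\delta/2})\ge\delta/3$. By Lemma~\ref{lem:upper}, the sum of the other terms is at most a constant times
\[
\sum_{m\ge0}\zeta_{m+d}^J\,p_m(x)\PP(\sN\ge m)+\ind(\delta=1)\sum_{m\ge0}p_m(x)\PP(\sN>m).
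\]
The second sum is controlled by (c). In the first, the terms with $m\ge|x|_1+\varepsilon L\delta$ are controlled by (b). For smaller $m$, and $L\ge d/\varepsilon$, Bernoulli's inequality gives
\[
\zeta_{m+d}^J\le\Big(1+\frac J{8\varepsilon\delta}\Big)^{-1/2}\le\sqrt{24\varepsilon}.
\]
Thus $\limsup_L\,(g_\ast(x_L)/g(x_L)-1)\ll\sqrt\varepsilon$ for every $\varepsilon>0$.
\end{proof}

Both lemmas rest on two facts about $p_n$. As $p_n$ is even in each coordinate, we state them for $w\in\NN^d$.

First, let $n=|w|_1+2K$ with $K\in\NN$. Condition on $S_n=w$, and let $K_i$ be the number of steps equal to $-e^i$. Then $(K_i)$ takes each value $(k_i)\in\NN^d$ with $\sum_ik_i=K$ with probability proportional to
\begin{equation}\label{eq:weights}
\prod_{i=1}^d\frac1{k_i!\,(k_i+w_i)!}.
\end{equation}
Comparing multinomial coefficients shows that, for $J\ge1$,
\begin{equation}\label{eq:double}
\frac{p_n(w+2Je^i)}{p_n(w)}=\EE\prod_{j=0}^{J-1}\frac{(K_i-j)_+}{K_i+w_i+j+1}\le\prod_{j=1}^{J}\frac K{K+w_i+j}.
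\end{equation}

Second,
\begin{equation}\label{eq:single}
p_n(w)\le p_{n-1}(w-e^i)\qquad\text{if }w_i=\max_jw_j\ge1.
\end{equation}
To see this, let $w'\ne w-e^i$ be a neighbour of $w$. It is the mirror image of $w-e^i$ in a hyperplane $\{u:\ell(u)=\ell(w)\}$, where $\ell(u)$ is $u_i$ or $u_i\pm u_j$. We have $0\le\ell(w)<\ell(w')$, and $\ell$ changes by at most one in a step. So every path from $0$ to $w'$ meets the hyperplane, and reflecting it after the first meeting shows that $p_{n-1}(w')\le p_{n-1}(w-e^i)$. Averaging over the neighbours of $w$ gives~\eqref{eq:single}.

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $y\in[x]'$ with $p_n(y)>0$. Put $J_i:=\floor{(|y_i|-|x_i|)/2}$, and let $q$ be the number of $i$ for which $|y_i|-|x_i|$ is odd. We pass from $(|y_i|)_i$ to $(|x_i|)_i$ one coordinate at a time, treating the coordinates with $y_i\ne x_i$ in decreasing order of $|y_i|$. When its turn comes, coordinate $i$ is a largest coordinate of the current point, since $|y_i|\ge L/2$.

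If $|y_i|-|x_i|$ is odd, we first apply~\eqref{eq:single}. In either case we then lower the coordinate by $2J_i$ using~\eqref{eq:double}, in which $w_i=|x_i|$ and $2K\le n-|x|_1$. The factors in~\eqref{eq:double} are at most $1$. Those with $j\ge(J_i+1)/2$ number at least $J_i/2$, and satisfy
\[
2|x_i|+2j\ge2|x_i|+J_i+1\ge|y_i|/2\ge L/4,
\]
so each of them is at most $\zeta_n^2$. Therefore
\begin{equation}\label{eq:oneimage}
p_n(y)\le\zeta_n^{J_1+\dots+J_d}\,p_{n-q}(x).
\end{equation}

Since $n\le L^2$, we have $\zeta_n^L\le(4/5)^{1/2}$. Any $L$ consecutive integers contain at most two points of $\Gamma x_i$. Hence, for every $J\in\NN$, the sum of $\zeta_n^{J_i}$ over those $y_i\in\Gamma x_i$ with $J_i\ge J$ is $O(\zeta_n^J)$. Because $[x]$ is a product set, $y_i\ne x_i$ implies $|y_i|-|x_i|\ge\delta$. So $\max_iJ_i\ge\floor{\delta/2}$ for every $y\in[x]'$, and $\max_iJ_i\ge\ceil{\delta/2}$ if $q=0$. Summing~\eqref{eq:oneimage} over $y$ completes the proof.
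\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
A point $y\in[x]'$ with $|y|_1=|x|_1+\delta$ differs from $x$ in only one coordinate, say the first. Up to signs, $x$ and $y$ are then $w$ and $w+\delta e^1$ with $w\in\NN^d$. Note that $\delta\le l\le2L$. We may assume that $n=|w|_1+2K$ with $K\in\NN$, so that $K\ge\varepsilon L\delta/2\ge\varepsilon w_1$.

Substituting $k_i\mapsto k_i+1$ in~\eqref{eq:weights} shows that $\EE[K_i(K_i+w_i)]$ does not depend on $i$. Hence
\[
(K+w_1)\,\EE K_1\ge\EE[K_1(K_1+w_1)]\ge\frac1d\,\EE\sum_iK_i^2\ge\frac{K^2}{d^2}.
\]
With $\eta:=\varepsilon/(2d^2(1+\varepsilon))$ we get $\EE K_1\ge2\eta K$, and so $\PP(K_1\ge\eta K)\ge\eta$.

Take $J=\ceil{\delta/2}$ in the identity in~\eqref{eq:double}. If $K_1\ge\eta K$ and $L$ is large, then $K_1\ge2J$, and each factor satisfies
\[
\frac{K_1-j}{K_1+w_1+j+1}\ge\exp\Big(-\frac{w_1+2j+1}{K_1-j}\Big)\ge\e^{-6L/K_1}.
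\]
It follows that $p_n(w+2Je^1)\ge\eta\,\e^{-12/(\eta\varepsilon)}p_n(x)$. The left side equals $p_n(y)$ if $\delta$ is even. If $\delta$ is odd, it is at most $p_{n-1}(y)$ by~\eqref{eq:single}.
\end{proof}

\section{Proof of Proposition~\ref{prop:any}}\label{sec:any}
The following lemma takes the place of optional stopping. Its proof is given at the end of the section.

\begin{lemma}\label{lem:sqrt}
Let $(X_t)$ be a Markov chain on a finite set, with transition matrix $P$. Let $f_1,f_2\ge0$ and $v$ satisfy $v-Pv=f_1-f_2$. Let $\sN$ be any $\NN$-valued random variable of finite mean on the same probability space, and put $Y_j:=\EE\sum_{t=0}^{\sN}f_j(X_t)$. Then
\[
\big|\sqrt{Y_1}-\sqrt{Y_2}\big|\le\sqrt{\osc v}.
\]
If $\sN$ is a stopping time, then $Y_1-Y_2=\EE v(X_0)-\EE v(X_{\sN+1})$, and so $|Y_1-Y_2|\le\osc v$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:any}]
Let $Q:=(1+P_\ast)/2$. On $[-\pi,\pi]^d$ we have $|1+\hat p(k)|/2\le\e^{-c|k|^2}$. Expanding the contribution of each coset in Lemma~\ref{lem:images} as a finite Fourier series, and using~\eqref{eq:elem}, we obtain
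\begin{equation}\label{eq:heat}
|Q^n(x',x)-\pi_\ast(x)|\ll n^{-d/2},\qquad n\ge1.
\end{equation}
Let $A\subseteq\boxL$ be nonempty, and set
\[
\nu:=\ind_A/|A|,\qquad v:=\frac12\sum_{n\ge0}\big(Q^n\nu-(\pi_\ast,\nu)\big).
\]
Then $v-P_\ast v=\nu-(\pi_\ast,\nu)$. The $n$th term of the series is at most $1/|A|$ in absolute value, and is also $O(n^{-d/2})$ by~\eqref{eq:heat}. Hence $\osc v\ll|A|^{-(d-2)/d}$, and Lemma~\ref{lem:sqrt} gives
\begin{equation}\label{eq:average}
\Big|\sqrt{(\nu,g_\ast)}-\sqrt{(\nu,\pi_\ast)\chi}\Big|^2\ll|A|^{-(d-2)/d}.
\end{equation}
Partition the set where $|\sqrt{g_\ast}-\sqrt{\pi_\ast\chi}|\ge s$ according to the sign of the difference and the value of $\pi_\ast$. There are at most $2(d+1)$ parts. For each nonempty part $A$, the left side of~\eqref{eq:average} is at least $s^2$. This proves the first assertion.

For~\eqref{eq:proportion}, take $s=\frac\varepsilon5(\chi\min\pi_\ast)^{1/2}$. We have $0\le g\le G$ for every length, and by~\eqref{eq:G} only $O(s^{-2d/(d-2)})$ sites have $G\ge s^2$. At any site where $G<s^2$ and $|\sqrt{g_\ast}-\sqrt{\pi_\ast\chi}|<s$, we have $|g_\ast-g-\pi_\ast\chi|\le\varepsilon\pi_\ast\chi$.
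\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sqrt}]
The process $v(X_n)+\sum_{t<n}(f_1-f_2)(X_t)$ is a martingale with bounded increments, so optional stopping at $\sN+1$ gives the last assertion.

For the first assertion, the case $\osc v=0$ is trivial. By scaling and adding a constant, we may assume that $\min v=0$ and $\max v=1$. Fix $\theta>0$, let $\gamma:=\theta/(1+\theta)$, and define
\[
A_n:=\sum_{t<n}\big(f_1-(1+\theta)f_2\big)(X_t),\qquad A_n^\star:=\max_{m\le n}A_m .
\]
We claim that
\[
U_n:=A_n^\star+\big(\theta^{-1}+v(X_n)\big)\,\e^{-\gamma(A_n^\star-A_n)}
\]
is a supermartingale in the natural filtration of the chain.

Fix $X_0,\dots,X_n$, and abbreviate $f_j(X_n)$ to $f_j$. For $s\in[0,1]$ put
\[
a(s):=A_n+s\big(f_1-(1+\theta)f_2\big),\qquad m(s):=A_n^\star\vee a(s),\qquad y(s):=v(X_n)-s(f_1-f_2),
\]
and let $u(s):=m(s)+(\theta^{-1}+y(s))\e^{-\gamma(m(s)-a(s))}$. We have $a(1)=A_{n+1}$, $m(1)=A_{n+1}^\star$ and $y(1)=Pv(X_n)$. Therefore $y(s)\in[0,1]$ for all $s$, and
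\[
u(0)=U_n,\qquad u(1)=\EE(U_{n+1}\mid X_0,\dots,X_n).
\]
The interval $[0,1]$ splits into at most two subintervals, on each of which either $m=a$ or $m$ is constant. Where $m=a$ we have $u'=-\theta f_2\le0$. Where $m$ is constant,
\[
u'=-\e^{-\gamma(m-a)}\big(\gamma(1-y)f_1+\theta yf_2\big)\le0.
\]
This proves the claim.

It follows that $\EE A_n^\star\le\EE U_0\le\theta^{-1}+1$ for all $n$. Whatever $\sN$ is, $A_{\sN+1}\le\sup_nA_n^\star$, so monotone convergence gives
\[
Y_1\le(1+\theta)Y_2+\theta^{-1}+1.
\]
The infimum of the right side over $\theta>0$ is $(\sqrt{Y_2}+1)^2$. Exchanging $f_1$ with $f_2$, and $v$ with $1-v$, gives the opposite bound.
\end{proof}

\section{Proof of Proposition~\ref{prop:sharp}}\label{sec:sharp}
In this section $\boxL$ is regarded as a torus. We write $V:=L^d$, $P:=P_\rP$ and $\bar f:=V^{-1}\sum_xf(x)$, and drop the subscript $L$ from $h$, $\alpha$ and $\sigma$. Let $Z$ be the even function on the torus determined by $(1-P)Z=\ind_{\{0\}}-1/V$ and $\bar Z=0$. We write $Zf$ for the convolution of $Z$ with $f$, so that $(1-P)Zf=Z(1-P)f=f-\bar f$. We need three lemmas, whose proofs follow that of the proposition.

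\begin{lemma}\label{lem:Z}
For $x\in\boxL$ we have $Z(x)=G(x)+O(L^{2-d})$. In particular, $\sum_x|Z(x)|\ll L^2$.
\end{lemma}

The second lemma is an asymptotic form of the isocapacitary inequality. Finer results on the lattice problem can be found in~\cite{CKM}.

\begin{lemma}\label{lem:isocap}
Every finite nonempty $A\subset\ZZ^d$ carries a probability measure $\nu$ such that, as $|A|\to\infty$,
\[
\sup_{x\in\ZZ^d}\sum_yG(x-y)\nu(y)\le(1+o(1))\,a_d\,(b_d/|A|)^{(d-2)/d}.
\]
\end{lemma}

\begin{lemma}\label{lem:sup}
Let $r\to\infty$ with $r=o(L)$, and put $\kappa:=a_dr^{2-d}$ and $B:=\{x:|x-x_0|\le r\}$. Fix $c_0>1$. Suppose that either
\begin{enumerate}[label=(\roman*)]
\item $\varsigma=1$, $x_0=0$ and $1<c\le c_0$; or
\item $\varsigma=-1$, $x_0=\floor{L/4}e^1$ and $0<c<1$.
\end{enumerate}
Then, uniformly in $c$ and in probability measures $\nu$ on $B$,
\[
\Phi(\nu,c):=\EE\sup_{n\ge1}\,\varsigma\sum_{t<n}\big(\nu(X_t)-c/V\big)\ge(1-o(1))\,\frac{\kappa\,c}{|c-1|}.
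\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Define $R$ by $a_dR^{2-d}=\sigma$. Then $R\to\infty$ and $R=o(L)$, and we must show that $M_L\sim b_dR^d$. Note that $L^{2-d}=o(\sigma)$ and $\sigma\ll h$.

We begin with the upper bound. Suppose that for some $\eta>0$ and infinitely many $L$ there is a length in the class with at least $(1+2\eta)b_dR^d$ exceptional sites. Fix a small $\tau>0$, depending on $\eta$. By averaging over translations of the torus, some translate of the exceptional set contains a set
\[
A\subseteq[-(\tfrac12-\tau)L,(\tfrac12-\tau)L]^d\qquad\text{with }|A|\ge(1+\eta)b_dR^d .
\]
Let $\nu$ be the measure given by Lemma~\ref{lem:isocap}. For $x\in\boxL$ and $y\in A$, either the difference $x-y$ computed in $\ZZ^d$ lies in $\boxL$, or $x$ and $y$ are at torus distance at least $\tau L$. Lemma~\ref{lem:Z} therefore gives
\[
\osc Z\nu\le(1+o(1))(1+\eta)^{-(d-2)/d}\sigma+O_\tau(L^{2-d})<\sigma
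\]
for large $L$. Translate $\nu$ back to the exceptional set, which does not change $\osc Z\nu$, and apply Lemma~\ref{lem:sqrt} with $f_1=\nu$, $f_2=1/V$ and $v=Z\nu$. Here $Y_2=h$, while $Y_1\ge\alpha h$ if $\alpha>1$ and $Y_1\le\alpha h$ if $\alpha<1$. For either class the lemma yields $\sigma\le\osc Z\nu$, a contradiction.

We turn to the lower bound. Passing to subsequences, we may assume that the sign $\varsigma$ of $\alpha-1$ is constant. Fix $\eta\in(0,1)$, let $r:=(1-\eta)R$, and define $x_0$, $B$ and $\kappa$ as in Lemma~\ref{lem:sup}, so that
\begin{equation}\label{eq:kappa}
\kappa=(1-\eta)^{2-d}\sigma .
\end{equation}
It suffices to find, for large $L$, a length in the class such that
\begin{equation}\label{eq:goal}
\varsigma\,g_\rP(x)\ge\varsigma\alpha h\quad\text{for all }x\in B,\qquad\text{and}\qquad\varsigma\chi/V\le\varsigma h .
\end{equation}
Indeed, if $\varsigma=1$ we can then add an independent length, and if $\varsigma=-1$ we can replace $\sN$ by $0$ according to an independent coin toss, so as to make $\chi=hV$. These operations preserve the class and the first condition in~\eqref{eq:goal}. Hence $M_L\ge|B|\sim(1-\eta)^db_dR^d$.

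Consider first stopping times with $\varsigma=1$, and take $\sN=n:=\floor{hV}-1$. Since $n\ge L^2$, we have $G-g_n\ll n^{1-d/2}\le L^{2-d}$. By~\eqref{eq:maxerr}, \eqref{eq:G} and~\eqref{eq:kappa}, on $B$ we have
\[
g_\rP=G+h+O(L^{2-d})\ge h+(1-o(1))\kappa\ge\alpha h.
\]

Next consider stopping times with $\varsigma=-1$. Let $n_0\in\NN$ be the largest integer such that $g_{\rP,n_0}\le\alpha h$ on $B$. It exists because $0\notin B$ and, by~\eqref{eq:maxerr}, $g_{\rP,n}=n/V+O(L^{2-d})$ on $B$. The same estimate shows that $g_{\rP,n_0}(x_0)\ge\alpha h-O(L^{2-d})$. Let $\sN$ be the first $t\ge n_0$ with $|X_t-x_0|\le r+1$. The walk does not visit $B$ at times in $(n_0,\sN]$, so $g_\rP=g_{\rP,n_0}\le\alpha h$ on $B$. Apply the identity in Lemma~\ref{lem:sqrt} to $v=Z(\cdot-x_0)$. As $|X_{\sN+1}-x_0|\le r+2$, Lemma~\ref{lem:Z} and~\eqref{eq:kappa} give
\[
\chi/V=g_\rP(x_0)-Z(x_0)+\EE Z(X_{\sN+1}-x_0)\ge\alpha h+(1-o(1))\kappa\ge h.
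\]

Finally, consider the class of all lengths, and suppose that no length satisfies~\eqref{eq:goal}. The vectors $\varsigma\big((g_\rP(x))_{x\in B},-\chi/V\big)$ form a convex set, because two lengths can be mixed by an independent coin toss. This set is disjoint from the orthant defined by~\eqref{eq:goal}. By the separating hyperplane theorem there are $\nu:B\to[0,\infty)$ and $c\ge0$, not both zero, such that every length satisfies
\begin{equation}\label{eq:separate}
\varsigma\big((\nu,g_\rP)-c\chi/V\big)\le\varsigma\big(\alpha(\nu,1)-c\big)h .
\end{equation}
If $\nu=0$, this fails for $\sN=0$ when $\varsigma=1$, and for a large constant $\sN$ when $\varsigma=-1$. So we may normalise $\nu$ to be a probability measure. Taking $\sN=0$ then shows that $c\le2\alpha$ if $\varsigma=1$, and that $c\ge\alpha>0$ if $\varsigma=-1$.

Now let $\sN+1$ be the first $n\in\{1,\dots,m\}$ that maximises $\varsigma\sum_{t<n}(\nu(X_t)-c/V)$ over that range. Letting $m\to\infty$ in~\eqref{eq:separate} gives $\Phi(\nu,c)\le\varsigma(\alpha-c)h$. The function $\Phi(\nu,\cdot)$ is monotone, and the lower bound in Lemma~\ref{lem:sup} diverges as $c\to1$. Finiteness of $\Phi(\nu,c)$ therefore forces $\varsigma(c-1)>0$. So Lemma~\ref{lem:sup} applies, and yields
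\[
(1-o(1))\kappa\le\frac{(\alpha-c)(c-1)}c\,h=\Big(\alpha+1-c-\frac\alpha c\Big)h\le(\sqrt\alpha-1)^2h=\sigma .
\]
For large $L$ this contradicts~\eqref{eq:kappa}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Z}]
Let $\sN$ be independent and uniform on $\{n,n+1\}$. The function $g_\rP-\chi/V$ has mean zero, and its image under $1-P$ is $\ind_{\{0\}}-\PP(X_{\sN+1}=\cdot)$. As $n\to\infty$ with $L$ fixed, $X_{\sN+1}$ becomes uniform. Hence $g_\rP-\chi/V\to Z$, while $g\to G$. Now apply~\eqref{eq:maxerr} and~\eqref{eq:G}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:isocap}]
Let $u(x)$ be the probability that simple random walk from $x$ ever visits $A$. We use the following standard facts~\cite[Section 6.5]{LL}. The function $u$ is the convolution of $G$ with the equilibrium measure of $A$, whose mass is $\capa(A)$. Summing by parts,
\[
2d\capa(A)=\sum_{\{x,y\}}(u(x)-u(y))^2,
\]
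where the sum is over the edges of $\ZZ^d$. Let $\nu$ be the normalised equilibrium measure. Then the supremum in the lemma equals $1/\capa(A)$, and we may assume that $\capa(A)\ll|A|^{(d-2)/d}$.

Let $\tilde u$ be the multilinear interpolation of $u$ to $\RR^d$. On a unit cube, $\partial_i\tilde u$ is a convex combination of the differences of $u$ along the $2^{d-1}$ edges in direction $i$, and each weight has integral $2^{1-d}$. Each edge lies in $2^{d-1}$ cubes, so Jensen's inequality gives $\int|\nabla\tilde u|^2\le2d\capa(A)$.

Fix $\eta\in(0,1)$. If $x\in A$ and $\tilde u<1-\eta$ somewhere on $x+[0,1]^d$, then $u$ changes by at least $\eta/d$ along an edge of that cube. This happens for only $O(\eta^{-2}\capa(A))=o(|A|)$ sites $x$. Thus $\tilde u\ge1-\eta$ on a compact set of volume $(1-o(1))|A|$.

The classical isocapacitary inequality (see e.g.~\cite{DMM}) states that a Lipschitz function which vanishes at infinity, and is at least $1$ on a set of volume $b_d\rho^d$, has Dirichlet integral at least $d(d-2)b_d\rho^{d-2}=2d\rho^{d-2}/a_d$. Hence
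\[
\capa(A)\ge(1-o(1))(1-\eta)^2a_d^{-1}(|A|/b_d)^{(d-2)/d},
\]
and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sup}]
Let $\sE(f,f'):=(f,(1-P)f')$, and put
\[
\kappa':=\min_{|x|\le r+1}Z(x),\qquad\psi(x):=\min\big(1,\,Z(x-x_0)_+/\kappa'\big).
\]
Since $L^{2-d}=o(\kappa)$, Lemma~\ref{lem:Z} gives $\kappa'\sim\kappa$ and $\bar\psi=o(1)$. The function $\psi$ equals $1$ on $B$ and at its neighbours. It is a nondecreasing $1$-Lipschitz function of $Z(\cdot-x_0)/\kappa'$, so
\begin{equation}\label{eq:psi}
\sE(\psi,\psi)\le\sE\big(\psi,Z(\cdot-x_0)\big)/\kappa'=(1-\bar\psi)/\kappa'\le1/\kappa'.
\end{equation}

Set $f:=\varsigma(\nu-c/V)$, $A_n:=\sum_{t<n}f(X_t)$ and $W:=\sup_{n\ge0}A_n$. We allow the walk to start at any site $x$, and write $\EE_x$ for the corresponding expectation. In both cases $\bar f<0$, and $A_n-n\bar f+Zf(X_n)$ is a martingale with bounded increments. By Azuma's inequality, $A_n\to-\infty$ almost surely and $W$ has finite moments. Also $\Phi(\nu,c)\ge\EE_0W-c/V$ in case (i), and $\Phi(\nu,c)=\EE_0W$ in case (ii), where $f(0)>0$. So it suffices to bound $\EE_0W$ from below.

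\medskip\noindent\emph{Case (i).}
Let $W'$ be $W$ evaluated on the shifted path $(X_{t+1})_{t\ge0}$. Then $W=(f(X_0)+W')_+$. Write this as
\[
W-W'=f(X_0)+I,\qquad\text{where }0\le I\le f(X_0)_-\le c/V\text{ and }WI=0.
\]
In particular $|W-W'|\le|f(X_0)|$. Put $w(x):=\EE_xW$ and $\iota(x):=\EE_xI$. Then $(1-P)w=f+\iota$, and $|Z\iota|\ll_{c_0}L^{2-d}$ by Lemma~\ref{lem:Z}. Hence
\begin{equation}\label{eq:w}
w=\bar w+Z\nu+o(\kappa)
\end{equation}
uniformly on the torus.

If $X_0$ is uniform, then $W$ and $W'$ have the same law. Moreover
\[
W^2-W'^2=2Wf(X_0)-(W-W')^2\ge2Wf(X_0)-f(X_0)^2.
\]
Taking expectations gives $(f,w)\le\frac12(f,f)$. On the other hand, by~\eqref{eq:w},
\[
(f,w)=(\nu,w)-c\bar w=-(c-1)\bar w+(\nu,Z\nu)+o(\kappa).
\]
With $\nu_0:=\nu-1/V$ we have $(f,f)=(\nu_0,\nu_0)+(c-1)^2/V$, and therefore
\[
(c-1)\bar w\ge\big(\nu_0,(Z-\tfrac12)\nu_0\big)-o(\kappa).
\]
For $z\in[-1,1)$ we have $\frac1{1-z}-\frac12\ge\big(\frac{1+z}2\big)^2\frac1{1-z}$. By the spectral theorem, the quadratic form above is at least $(\mu,Z\mu)$, where $\mu:=(\nu+P\nu)/2$. This $\mu$ is a probability measure on $\{\psi=1\}$, so the Cauchy--Schwarz inequality and~\eqref{eq:psi} give
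\[
(1-\bar\psi)^2=\sE(Z\mu,\psi)^2\le(\mu,Z\mu)/\kappa'.
\]
Thus $(c-1)\bar w\ge(1-o(1))\kappa$. Finally $Z\nu(0)\ge\kappa'$, and~\eqref{eq:w} yields
\[
w(0)\ge(1-o(1))\,\kappa\Big(\frac1{c-1}+1\Big).
\]

\medskip\noindent\emph{Case (ii).}
Consider the Perron eigenvalue of the matrix $\e^{\gamma f(x)}P(x,y)$. At $\gamma=0$ it equals $1$ and has derivative $\bar f<0$. It tends to infinity with $\gamma$, because $f>0$ at two adjacent sites. Hence there are $\gamma>0$ and $u>0$ with
\[
\e^{\gamma f}Pu=u,\qquad\max u=1.
\]
The process $\e^{\gamma A_n}u(X_n)$ is a martingale that tends to $0$, and $f\le c/V$. Stopping it when $A_n$ first exceeds $s\ge0$ gives $\PP_0(W>s)\ge u(0)\e^{-\gamma(s+c/V)}$. Integrating over $s$,
\begin{equation}\label{eq:lundberg}
\EE_0W\ge u(0)\,\e^{-\gamma c/V}/\gamma .
\end{equation}

We first bound $\gamma$. Let $\phi:=1-(1-c)\psi>0$. The transition matrix $\tilde P(x,y):=P(x,y)\phi(y)/P\phi(x)$ is reversible with respect to $m:=\phi\,P\phi$. By Jensen's inequality,
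\[
\gamma f=\log u-\log Pu\le\log(u/\phi)-\tilde P\log(u/\phi)+\log(\phi/P\phi).
\]
Summing against $m$, and using $\log z\le z-1$ and~\eqref{eq:psi}, we obtain
\[
\gamma\,(m,f)\le\sE(\phi,\phi)\le(1-c)^2/\kappa'.
\]
Now $m=c^2$ on $B$ and $\bar m\ge1-2(1-c)\bar\psi$, so $(m,f)=c\bar m-c^2\ge c(1-c)(1-2\bar\psi)$. Hence
\begin{equation}\label{eq:gamma}
\gamma\le(1+o(1))\,\frac{1-c}{c\,\kappa}.
\end{equation}
In particular $\gamma cL^{2-d}=o(1)$.

It remains to show that $u(0)\to1$. Let $q:=u-Pu=(1-\e^{-\gamma f})u$, so that $u=\bar u+Zq_+-Zq_-$. We have $q_+\le\gamma c/V$, so $|Zq_+|\ll\gamma cL^{2-d}$ by Lemma~\ref{lem:Z}. The function $q_-$ is supported on $B$, and its mass is at most $\gamma c$ because $\bar q=0$. Lemma~\ref{lem:Z} then gives $Zq_-\ge-O(\gamma cL^{2-d})$ everywhere. It also gives $Zq_-(0)\ll\gamma cL^{2-d}$, since $B$ is at distance of order $L$ from $0$. Thus
\[
1-u(0)=\max u-u(0)\ll\gamma cL^{2-d}=o(1).
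\]
Together with~\eqref{eq:lundberg} and~\eqref{eq:gamma}, this completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:images}}\label{sec:images}
Every orbit of $\Gamma$ meets $\{L_-,\dots,L_+\}$ exactly once, which gives the last assertion. The translations in $\Gamma$ are those by multiples of $l$. The orbit $\Gamma x_i$ is a single residue class modulo $l$ if $\ast=\rP$, or if $\ast=\rR$ and $x_i\in\{L_-,L_+\}$. In all other cases it consists of two classes. Taking the product over $i$ gives the stated number of cosets.

The group $\Gamma^d$ acts on $\ZZ^d$ by graph automorphisms, so the orbit of $x'+S_n$ is a Markov chain. Identify each orbit with its representative in $\boxL$. A step that leaves the box takes one coordinate to $L_\pm\pm1$. The representative of that coordinate is $L_\mp$, $L_\pm\mp1$ or $L_\pm$, according as $\ast$ is $\rP$, $\rR$ or $\rH$. The chain therefore has transition matrix $P_\ast$, which proves the formula for $P_\ast^n$.\qed

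\begin{thebibliography}{99}
\bibitem{Pap} V. Papathanakos. \emph{Finite-size effects in high-dimensional statistical mechanical systems: the Ising model with periodic boundary conditions}. PhD thesis, Princeton University, 2006.
\bibitem{Slade} G. Slade. The near-critical two-point function and the torus plateau for weakly self-avoiding walk in high dimensions. \emph{Math. Phys. Anal. Geom.}, 26:6, 2023.
\bibitem{Liu} Y. Liu. A general approach to massive upper bound for two-point function with application to self-avoiding walk torus plateau. arXiv:2310.17321.
\bibitem{HMS} T. Hutchcroft, E. Michta and G. Slade. High-dimensional near-critical percolation and the torus plateau. \emph{Ann. Probab.}, 51:580--625, 2023.
\bibitem{LPaS} Y. Liu, R. Panis and G. Slade. The torus plateau for the high-dimensional Ising model. arXiv:2405.17353.
\bibitem{Park} J. Park. Torus scaling limits and the plateau of the critical weakly coupled $|\varphi|^4$ model in $d\ge4$. arXiv:2511.06321.
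\bibitem{LPS} Y. Liu, J. Park and G. Slade. Universal finite-size scaling in high-dimensional critical phenomena. arXiv:2412.08814.
\bibitem{ZGFDG} Z. Zhou, J. Grimm, S. Fang, Y. Deng and T. M. Garoni. Random-length random walks and finite-size scaling in high dimensions. \emph{Phys. Rev. Lett.}, 121:185701, 2018.
\bibitem{DGGZ22} Y. Deng, T. M. Garoni, J. Grimm and Z. Zhou. Unwrapped two-point functions on high-dimensional tori. arXiv:2203.05100.
\bibitem{MS} E. Michta and G. Slade. Asymptotic behaviour of the lattice Green function. \emph{ALEA}, 19:957--981, 2022.
\bibitem{LS} Y. Liu and G. Slade. Crossover from subcritical to critical decay: random walk, self-avoiding walk, percolation. arXiv:2605.15545.
\bibitem{DGGZ} Y. Deng, T. M. Garoni, J. Grimm and Z. Zhou. Two-point functions of random-length random walk on high-dimensional boxes. arXiv:2008.00913.
\bibitem{JS} A. A. J\'arai and M. Sun. Interlacement limit of a stopped random walk trace on a torus. arXiv:2108.12629.
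\bibitem{Pitman} J. W. Pitman. Occupation measures for Markov chains. \emph{Adv. Appl. Probab.}, 9:69--86, 1977.
\bibitem{BJY} M. T. Barlow, S. D. Jacka and M. Yor. Inequalities for a pair of processes stopped at a random time. \emph{Proc. London Math. Soc.}, 52:142--172, 1986.
\bibitem{DS} L. E. Dubins and G. Schwarz. A sharp inequality for sub-martingales and stopping-times. \emph{Ast\'erisque}, 157--158:129--145, 1988.
\bibitem{Kingman} J. F. C. Kingman. Some inequalities for the queue GI/G/1. \emph{Biometrika}, 49:315--324, 1962.
\bibitem{Asmussen} S. Asmussen. \emph{Applied Probability and Queues}. Springer, second edition, 2003.
\bibitem{DV} M. D. Donsker and S. R. S. Varadhan. Asymptotic evaluation of certain Markov process expectations for large time, I. \emph{Comm. Pure Appl. Math.}, 28:1--47, 1975.
\bibitem{LL} G. F. Lawler and V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.
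\bibitem{CKM} M. Cicalese, L. Kreutz and I. Mansoor. Discrete quantitative isocapacitary inequality: fluctuation estimates. arXiv:2602.10918.
\bibitem{DMM} G. De Philippis, M. Marini and E. Mukoseeva. The sharp quantitative isocapacitary inequality. arXiv:1901.11309.
\end{thebibliography}

\end{document}
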